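\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Wb}{\overline W}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\Real}{\mathbb R}
\newcommand{\Integer}{\mathbb Z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Interfacial tension of the chiral Potts model]
{The interfacial tension of the chiral Potts model at all subcritical temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
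We prove an explicit formula for the interfacial tension of the integrable $N$-state chiral Potts model on a long cylinder, valid at every temperature below the critical one. The transfer matrix is treated as a $Q$-operator, and nothing is assumed about the zeros of its eigenvalues. As applications, the tension is strictly positive and has critical exponent $1/2+1/N$.
\end{abstract}
\maketitle

\section{Introduction}

The chiral Potts model is an $N$-state generalisation of the Ising model. It was shown in \cite{AMPTY}, \cite{BPA} to satisfy the star-triangle relation when its weights are parametrised by points of an algebraic curve. The modulus $k\in(0,1)$ of the curve measures the temperature: $k\to1$ is zero temperature, and $k^2$ vanishes linearly at the critical point. Following Onsager \cite{Ons}, one creates an interface by shifting the spins by $r$ across a vertical seam. If $Z^{(r)}_{L,M}$ is the resulting partition function with $L$ columns and $M$ rows, the \emph{interfacial tension} per row is
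\begin{equation}\label{def:tension}
 \epsilon_r=-\lim_{L\to\infty}\lim_{M\to\infty}\frac1M\log\frac{Z^{(r)}_{L,M}}{Z^{(0)}_{L,M}}.
\end{equation}

Baxter derived the functional relations for these skewed boundary conditions in \cite{Bax93}. In \cite{Bax94} he obtained the interfacial tension, with exponent $1/2+1/N$, from the superintegrable case and a $Z$-invariance argument. O'Rourke and Baxter \cite{ORB} treated positive weights directly, and Au-Yang and Perk \cite{AP95} studied the symmetric lattice and the question of wetting. These calculations are not rigorous. They find the pattern of zeros of an eigenvalue in a limiting case, and assume that this pattern persists on large lattices at all temperatures. As far as we know, for $N\geq3$ neither the existence nor the positivity of \eqref{def:tension} has been proved throughout the ordered phase.

In this paper we prove both and compute the limit (Theorem \ref{thm:main}). One value of the vertical rapidity is excluded. The relation with the order of limits used in \cite{Bax94}, \cite{ORB} is explained in \S\ref{sec:conclusion}.

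Our starting point is Takebe's treatment \cite{Tak} of Baxter's 1973 $Q$-operator \cite{Bax73} for higher spin eight vertex models. There the columns of $Q$ are tensor products of null vectors of a gauge transformed $L$-operator. A sum rule for the Bethe roots then follows on dividing an eigenvalue of $Q$ by a known function with the same zeros and quasi-periods. Both steps have counterparts here, and two further ones are needed:
\begin{itemize}
\item the columns of the chiral Potts transfer matrix are such tensor products, as Bazhanov and Stroganov discovered \cite{BS}, \cite{BBP};
\item division of its eigenvalue by an explicit function leaves a constant, and this yields an equation for the rapidity of the interface, in place of the sum rule;
\item the functional relations force the pattern of zeros to persist as the temperature rises, so the Perron--Frobenius eigenvalue can be followed from zero temperature;
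\item this persistence requires that an interface of height $r$ should not break into smaller ones, which we deduce from the unimodality of an explicit integral.
\end{itemize}
Continuation of a Perron--Frobenius eigenvalue in a parameter goes back to Yang and Yang \cite{YY}; see \cite{DKKMT} for the six-vertex model. We invert the fusion relations in the manner of Kl\"umper and Pearce \cite{KP}.

The model and the results are stated in \S\ref{sec:model}. In \S\ref{sec:Q} we derive the functional relations and estimate their coefficients. The theorem is proved in \S\ref{sec:eig}, and \S\ref{sec:conclusion} discusses its limitations. The properties of the integral are established in Appendix \ref{app}.

\subsection*{Notations}
\begin{itemize}
\item $N\geq2$, $\zeta=e^{\pi i/N}$, $\omega=\zeta^2$.
\item $r\in\{0,\dots,N-1\}$ is the skew, and $a=\pi r/N$.
\item $0<b<1$, $k=2b/(1+b^2)$, $k'=(1-b^2)/(1+b^2)$, $\eta=b^{2/N}$.
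\item $\xi(t)=\bigl((b^2-t^N)/(1-b^2t^N)\bigr)^{1/2}$, with $\Re\xi(t)>0$ for $t^N\notin[b^2,b^{-2}]$.
\item $S=\{|\arg t|<\pi/N\}$. Its closure $\bar S$ is taken in the Riemann sphere and contains $0$ and $\infty$.
\end{itemize}

\section{Definition of the model and the main theorem}\label{sec:model}

A \emph{rapidity} is a point $q=(x,y,\mu)$ of the connected curve
\begin{equation}\label{curve}
 x^N=\frac{b-\xi}{1-b\xi},\qquad y^N=\frac{b+\xi}{1+b\xi},\qquad \mu^N=\frac{1-b\xi}{1+b\xi}.
\end{equation}
This is the usual curve $kx^N=1-k'\mu^{-N}$, $ky^N=1-k'\mu^N$. We put $t=xy$, so that $\xi=\pm\xi(t)$, and $\tilde q=(y,\omega x,1/\mu)$. The coordinates of a second rapidity $p$ carry the subscript $p$. The Boltzmann weights are the $N$-periodic functions
\begin{equation}\label{weights}
 W_{pq}(n)=\prod_{j=1}^n\frac{\mu_p}{\mu}\,\frac{y-\omega^jx_p}{y_p-\omega^jx},\qquad
 \Wb_{pq}(n)=\prod_{j=1}^n\mu_p\mu\,\frac{\omega x_p-\omega^jx}{y-\omega^jy_p}.
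\end{equation}

For $\phi\in\Real$ let $q(\phi)$ be the point with $\xi=e^{i\phi}$ reached by continuation from $x=\zeta^{-1}$, $y=1$, $\mu>0$ at $\phi=0$. For these \emph{real} rapidities $|x|=|y|=1$ and $2\arg\mu=\arg y-\arg x-\pi/N$, and $\phi\mapsto\phi+\pi$ acts as $q\mapsto\tilde q$. Let $p=q(\phi_p)$ and $q=q(\phi_q)$. All weights are positive in the \emph{physical regime} $\phi_p<\phi_q<\phi_p+\pi$; see \cite{Bax03}.

The skewed transfer matrix acts on functions of $s\in\Integer_N^L$:
\[
 T^{(r)}(q)_{s,s'}=\prod_{j=1}^LW_{pq}(s_j-s_j')\,\Wb_{pq}(s_{j+1}-s_j'),\qquad s_{L+1}=s_1-r .
\]
We set $Z^{(r)}_{L,M}=\tr T^{(r)}(q)^M$. If $\Lambda^{(r)}(q)$ is the Perron--Frobenius eigenvalue, then \eqref{def:tension} is the limit of $-\log(\Lambda^{(r)}(q)/\Lambda^{(0)}(q))$.

For $1\leq r\leq N-1$ and real $\phi,\sigma$ define
\begin{equation}\label{def:E}
 E_r(\phi,\sigma)=\frac{4\sin a}{\pi}\,\Re\int_0^\eta
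 \frac{\artanh\bigl(e^{-i\phi}\xi(t)\bigr)}{e^{i\sigma}+2t\cos a+t^2e^{-i\sigma}}\,dt .
\end{equation}
It satisfies
\begin{equation}\label{E:sym}
 E_r(\phi+\pi,\sigma)=E_{N-r}(\phi,\sigma+\pi)=E_{N-r}(-\phi,\pi-\sigma)=-E_r(\phi,\sigma).
\end{equation}

\begin{lemma}\label{lem:E}
Let $|\phi|<\pi/2$.
\begin{enumerate}
\item There is a $2\pi$-periodic function $F$, depending on $\phi$ but not on $r$, with $E_r(\phi,\sigma)=F(\sigma+a)-F(\sigma-a)$. Its derivative has exactly two zeros in a period. In particular $F$ takes no value three times in a period.
\item $E_r(\phi,\cdot)$ has exactly two zeros modulo $2\pi$. One of them, $\sigma_r(\phi)$, lies in $(0,\pi)$, and $\partial_\sigma E_r<0$ there. At the other $\partial_\sigma E_r>0$.
\item $\sigma_r$ is continuous in $(b,\phi)$ and strictly decreasing in $\phi$. Moreover $E_r(\phi',\sigma_r(\phi))<0$ for $\phi<\phi'<\phi+\pi$.
\end{enumerate}
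\end{lemma}

The proof is in Appendix \ref{app}. By \eqref{E:sym}, whenever $\cos\phi\neq0$ there is exactly one point modulo $2\pi$ where $E_r(\phi,\cdot)$ changes sign from $+$ to $-$. We denote it by $\sigma_r(\phi)$ in all cases.

\begin{theorem}\label{thm:main}
Let $N\geq2$, $1\leq r\leq N-1$ and $0<k<1$. Let $\phi_p<\phi_q<\phi_p+\pi$ with $\cos\phi_p\neq0$. Then the limit \eqref{def:tension} exists, and
\[
 \epsilon_r=-E_r\bigl(\phi_q,\sigma_r(\phi_p)\bigr)>0 .
\]
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item As $k\to0$ with $\phi_p,\phi_q$ fixed,
\[
 \epsilon_r\sim\frac{4\,\mathrm B(1/N,1/2)}{\pi(N+2)}\,\sin\frac{\pi r}{N}\,\sin(\phi_q-\phi_p)\Bigl(\frac k2\Bigr)^{1+2/N},
\]
where $\mathrm B$ is the beta function. Thus the critical exponent is $1/2+1/N$.
\item For fixed $k$ and $q$, the supremum of $\epsilon_r$ over the admissible $p$ is $\max_\sigma\bigl(-E_r(\phi_q,\sigma)\bigr)$.
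\end{enumerate}
\end{corollary}

\begin{proof}
As $b\to0$, uniformly in $\phi$ and $\sigma$,
\[
 b^{-1-2/N}E_r(\phi,\sigma)\to\frac4\pi\sin a\,\cos(\phi+\sigma)\int_0^1\sqrt{1-u^N}\,du .
\]
Hence $\sigma_r(\phi)\to\pi/2-\phi$, which gives (1).

For $0<\sigma<\pi$ one has $E_r(\pm\pi/2,\sigma)\neq0$, by \eqref{E:K} below. So $\sigma_r$ decreases from $\pi$ to $0$ on $(-\pi/2,\pi/2)$, and by \eqref{E:sym} it extends to a homeomorphism of the circle. By Lemma \ref{lem:E}(3) and \eqref{E:sym} it maps $(\phi_q-\pi,\phi_q)$ onto the set where $E_r(\phi_q,\cdot)<0$. This gives (2).
\end{proof}

Replacing $(p,q)$ by $(\tilde p,\tilde q)$ replaces $n$ by $-n$ in \eqref{weights}, and hence $r$ by $N-r$. In view of \eqref{E:sym} \emph{we assume from now on that $|\phi_p|<\pi/2$}.

\section{The $Q$-operator and its functional relations}\label{sec:Q}

The identities of \S\S\ref{subsec:TQ}--\ref{subsec:fusion} are those of \cite{BS}, \cite{BBP}, \cite{Bax93}. We rederive them for the one eigenvalue that we need. The superscript $(r)$ is usually omitted.

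\subsection{The Perron--Frobenius vector}

We use one published result on the model. The star-triangle relation implies $T(q)T(q')=T(q')T(q)$ for all rapidities $q,q'$ and every skew \cite{BPA}, \cite{BBP}, \cite{Bax93}. Hence the positive eigenvector $\psi$ does not depend on $q$, and $T(q)\psi=\Lambda(q)\psi$ defines a meromorphic function $\Lambda$ on the curve. The vector $\psi$ is fixed by the simultaneous shift of all spins. From \eqref{weights},
\begin{equation}\label{mu-shift}
 \Lambda(x,y,\omega\mu)=\omega^{-r}\Lambda(x,y,\mu).
\end{equation}

We have $W_{pp}=1$ and $\Wb_{pp}(n)=\delta_{n,0}$. So $T(p)$ is a permutation matrix, which fixes $\psi$. Further $W_{p\tilde q}(n)=\Wb_{qp}(n)$ and $\Wb_{p\tilde q}(n)=W_{qp}(-n)$. At $q=p$, the derivatives in $\phi_q$ of $W_{qp}$ and $\Wb_{qp}$ are the negatives of those of $W_{pq}$ and $\Wb_{pq}$. Thus $T(q)T(p)^{-1}$ and $T(\tilde q)$ both equal the identity at $q=p$ and have opposite derivatives there. With a prime for $d/d\phi_q$,
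\begin{equation}\label{endpoints}
 \Lambda(p)=\Lambda(\tilde p)=1,\qquad \Lambda'(p)+\Lambda'(\tilde p)=0 .
\end{equation}

\subsection{Column vectors and the $TQ$-relation}\label{subsec:TQ}

On functions of one spin let $(\mathsf Zv)(s)=\omega^sv(s)$ and $(\mathsf Xv)(s)=v(s-1)$. Define
\[
 \mathcal L(t)=\begin{pmatrix}\mathsf A&\mathsf B\\ \mathsf C&\mathsf D\end{pmatrix}
 =\begin{pmatrix}y_p^2-\mu_p^2t\,\mathsf X&-t\,\mathsf Z(y_p-\mu_p^2x_p\mathsf X)\\
 \mathsf Z^{-1}(y_p-\omega\mu_p^2x_p\mathsf X)&\omega\mu_p^2x_p^2\mathsf X-t\end{pmatrix}
\]
and $\boldsymbol\tau(t)=\tr\bigl(\mathcal L_1(t)\cdots\mathcal L_L(t)\diag(1,\omega^r)\bigr)$.

The column $s'$ of $T(q)$ is $v_1\otimes\dots\otimes v_L$, where
\[
 v_j(s)=W_{pq}(n)\Wb_{pq}(m),\qquad n=s-s_j',\quad m=s-s_{j-1}',\quad s_0'=s_L'+r .
\]
By \eqref{weights},
\[
 (y_p-\omega^nx)(y-\omega^my_p)\,v_j=\mu_p^2(y-\omega^nx_p)(\omega x_p-\omega^mx)\,\mathsf Xv_j .
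\]
Put $c_j=\omega^{-s_j'}/y$ and $M_j=\left(\begin{smallmatrix}1&0\\c_j&1\end{smallmatrix}\right)$. The last equation says that $v_j$ is a null vector of the $(2,1)$-entry of $M_{j-1}^{-1}\mathcal L(t)M_j$. It also gives the action of the diagonal entries:
\begin{equation}\label{diag}
\begin{aligned}
 (\mathsf A+c_j\mathsf B)v_j&=(\omega t_p-t)\frac{y_p-\omega^nx}{\omega x_p-\omega^mx}\,v_j,\\
 (\mathsf D-c_{j-1}\mathsf B)v_j&=(t_p-t)\frac{y-\omega^my_p}{y-\omega^nx_p}\,v_j .
\end{aligned}
\end{equation}
Up to scalars, the right hand sides are $v_j$ at $(x/\omega,y,\mu)$ and $\omega^{m-n}v_j$ at $(x,\omega y,\mu)$. We have $\sum_j(n-m)=r$ and $M_L^{-1}\diag(1,\omega^r)M_0=\diag(1,\omega^r)$. Taking the trace, and suppressing $\mu$, we obtain
\begin{gather}
 \boldsymbol\tau(t)T(x,y)=h_-T(x/\omega,y)+h_+T(x,\omega y),\label{TQ}\\
 h_-=\Bigl(\frac{(\omega t_p-t)(y_p-x)}{\omega x_p-x}\Bigr)^L,\qquad
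 h_+=\Bigl(\frac{(t_p-t)(y-y_p)}{y-x_p}\Bigr)^L.\notag
\end{gather}
Consequently $\boldsymbol\tau(t)\psi=\tau(t)\psi$, where $\tau$ is a polynomial of degree at most $L$. Since $\mathcal L(0)$ is triangular, $\tau(0)=y_p^{2L}+\omega^r(\omega\mu_p^2x_p^2)^L$.

For real $q$ the factors in \eqref{diag} lie in $iy_pt^{1/2}\zeta^{\pm(n-m)}\Real$. It follows that
\begin{equation}\label{real}
 \tau(t)\in\zeta^r(iy_pt^{1/2})^L\,\Real\qquad(|t|=1).
\end{equation}

\subsection{Fusion relations}\label{subsec:fusion}

Put $t_*=\zeta t_p$, a point of the unit circle in $S$, and
\[
 z(t)=\mu_p^2(t_*-t)^2,\quad d(t)=\omega^rz(t)^L,\quad
 \alpha(\xi)=\frac{(1-b^4)(\xi+\xi_p)^2}{(1+b\xi_p)^2(1-b^2\xi^2)} .
\]
Then $\alpha(\xi)\alpha(-\xi)=\prod_{i=1}^Nz(\omega^i\zeta t)$. Let
\[
 U_-=h_-\frac{\Lambda(x/\omega,y)}{\Lambda(x,y)},\qquad U_+=h_+\frac{\Lambda(x,\omega y)}{\Lambda(x,y)} .
\]
The substitution $(x,y)\mapsto(x/\omega,\omega y)$ turns the weights into $\omega^nW(n-1)/W(-1)$ and $\omega^{-m}\Wb(m-1)/\Wb(-1)$. Hence
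\[
 \frac{\Lambda(x/\omega,\omega y)}{\Lambda(x,y)}=\omega^r\Bigl(\frac{\mu_p^2(y-x_p)(\omega x_p-x)}{(y_p-x)(y-y_p)}\Bigr)^L.
\]
Together with \eqref{TQ} and \eqref{curve} this gives
\begin{equation}\label{riccati}
\begin{gathered}
 U_++U_-=\tau(t),\qquad U_+(x,y)\,U_-(x,\omega y)=d(\zeta t),\\
 \prod_{i=1}^NU_\pm(x,\omega^iy)=\alpha(\mp\xi)^L .
\end{gathered}
\end{equation}

Let $P_0=1$. For $j\geq1$ let $P_j(t)$ be the determinant of a $j\times j$ tridiagonal matrix with diagonal entries $\tau(-t\zeta^{2i-j-1})$, $1\leq i\leq j$, whose opposite off-diagonal entries have products $d(-t\zeta^{2i-j})$, $1\leq i<j$. The products $Q_i=\prod_{l=0}^{i-1}U_+(x,\omega^ly)$ satisfy
\[
 Q_{i+1}=\tau(\omega^it)Q_i-d(\omega^it/\zeta)Q_{i-1}.
\]
Solving this over one period, forwards and backwards, we find
\begin{equation}\label{UP}
 U_\pm P_{N-1}(t)=d(t\zeta^{\pm1})P_{N-2}(t\zeta^{\pm1})+\alpha(\mp\xi)^L .
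\end{equation}

For $|t|=1$ we have $d(t)\in\omega^r(iy_pt^{1/2})^{2L}\Real$. By \eqref{real} all terms of $P_j(t)$ then have the same phase modulo $\pi$. Therefore \emph{the zeros of $\tau$ and of each $P_j$ are symmetric under $t\mapsto1/\bar t$.}

\subsection{Normalisation}

We normalise by the function which Baxter \cite{Bax90}, \cite{Bax03} found for $\tau^{1/L}$ without skew:
\begin{equation}\label{def:w}
 w(t)=\exp\int_\Real\log\bigl(\Delta(u)-t\bigr)\frac{\xi_p\,du}{\pi(\xi_p^2+u^2)},\qquad
 \Delta(u)=\Bigl(\frac{b^2+u^2}{1+b^2u^2}\Bigr)^{1/N}.
\end{equation}
It is holomorphic and non-zero off $[\eta,1/\eta]$, and $w(t)\sim-t$ at infinity. With $\xi=\xi(t)$,
\[
 \Delta^N-t^N=\frac{(1-b^4)(\xi+iu)(\xi-iu)}{(1-b^2\xi^2)(1+ibu)(1-ibu)}.
\]
Since $\Re\xi_p>0$, the residue theorem gives
\begin{equation}\label{w:prod}
 \prod_{i=1}^Nw(\omega^it)=\alpha(\xi(t)),\qquad w(0)=y_p^2 .
\end{equation}
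In particular $w$ has continuous non-zero boundary values on its cut. For $1\leq j\leq N-1$ put
\begin{gather*}
 \rho(t)=\frac{z(t)}{w(t\zeta)w(t/\zeta)},\qquad \rho_j(t)=\prod_{i=1}^j\rho(-t\zeta^{2i-j-1}),\\
 R_j(t)=P_j(t)\prod_{i=1}^jw(-t\zeta^{2i-j-1})^{-L},
\end{gather*}
and $R_0=1$. Each $R_j$ is holomorphic for $|\arg t|<2\pi/N$ and near $0$ and $\infty$. By \eqref{w:prod}, $\rho(t)\rho_{N-1}(t)=\alpha(-\xi)/\alpha(\xi)$ with $\xi=\xi(\zeta t)$.

The Desnanot--Jacobi identity for $j\leq N-2$, and \eqref{riccati}, \eqref{UP} for $j=N-1$, now read
\begin{equation}\label{Tsys}
\begin{aligned}
 R_j(t\zeta)R_j(t/\zeta)&=R_{j-1}R_{j+1}+\omega^{rj}\rho_j^L\qquad(1\leq j\leq N-2),\\
 R_{N-1}(t\zeta)R_{N-1}(t/\zeta)&=(1+\omega^r\rho^LR_{N-2})(R_{N-2}+\omega^{-r}\rho_{N-1}^L).
\end{aligned}
\end{equation}
The functions on the right are evaluated at $t$.

\begin{lemma}\label{lem:rho}
\begin{enumerate}
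\item $|\rho_j(e^{i\sigma})|=\exp(-2E_j(\phi_p,\sigma))$ for $|\sigma|<\pi-\pi j/N$.
\item $|\rho|<1$ and $|\rho_j|<1$ on $[0,\infty]$.
\item $|\rho|<1$ on the arc of the unit circle in $S$ joining $1$ to $t_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $[0,\eta]\cup[1/\eta,\infty]$ let $H=\log(\alpha(\xi)/\alpha(-\xi))$, $\xi=\xi(t)$, with the branch vanishing at $\eta^{\pm1}$. Put $H=0$ on $(\eta,1/\eta)$. Then $H=4\artanh(\xi/\xi_p)$ on $[0,\eta]$ and $H(1/t)=\overline{H(t)}$. The function
\begin{equation}\label{ReH}
 \log\Bigl|\frac{\alpha(\xi)}{\alpha(-\xi)}\Bigr|=\log\frac{\xi+\xi^{-1}+2\cos\phi_p}{\xi+\xi^{-1}-2\cos\phi_p}\qquad(\xi>0)
\end{equation}
is positive and decreases with $\xi+\xi^{-1}$. So $0\leq\Re H\leq H_0$, where $H_0=\Re H(0)=-2N\log|\mu_p|>0$. Define
\[
 \calE_j(t)=\frac1{2\pi i}\int_0^\infty\Bigl(\frac1{u+t\zeta^{-j}}-\frac1{u+t\zeta^j}\Bigr)H(u)\,du .
\]
For $t>0$ the kernel is positive and has mass $j/N$.

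Consider the function equal to $\rho(t)e^{\calE_1(-t)}$ outside $\bar S$, and to the same expression times $\alpha(\xi)/\alpha(-\xi)$, $\xi=\xi(\zeta t)$, in $S$. It is continuous across $\partial S$. Indeed, for $\eta<|t|<1/\eta$ the extra factor matches the jump of $w$ given by \eqref{w:prod}, and elsewhere it matches the jump of $\calE_1$. At $t_*$ the double zero and the double pole cancel. The function is bounded, hence constant. Its modulus is $1$, because $|\rho(0)|=|\mu_p|^2=e^{-H_0/N}$.

Thus $|\rho_j|=e^{-\Re\calE_j}$ for $|\arg t|<\pi-\pi j/N$. On the unit circle the two parts of the integral are complex conjugate, which gives (1). On $[0,\infty]$ we have $0<\Re\calE_j\leq jH_0/N$, so $|\rho_j|<1$. There $\xi(\zeta t)\in[b,1/b]$, and \eqref{ReH} gives $|\rho\rho_{N-1}|\leq e^{-H_0}$. Hence $|\rho|\leq e^{-H_0/N}$, which proves (2).

For (3) we may take $\phi_p>0$, by complex conjugation. Write $t_*=e^{i\theta_*}$. Rotate the contour in \eqref{def:w} to $\xi_p\Real$. The measure becomes a probability measure, and $0\leq\arg\Delta<\pi/N$ throughout the rotation. The derivative of $\log|e^{i\theta}-\Delta|$ has the sign of $\sin(\theta-\arg\Delta)$ and modulus at most $\frac12|\cot\frac12(\theta-\arg\Delta)|$. Hence for $0\leq\theta<\theta_*$
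\[
 \frac{d}{d\theta}\log|\rho(e^{i\theta})|\leq-\cot\frac{\theta_*-\theta}2+\frac12\cot\frac{\pi/N-\theta}2<0 .
\]
Since $|\rho(1)|<1$, (3) follows.
\end{proof}

\section{The eigenvalue of the transfer matrix}\label{sec:eig}

\subsection{Solutions with one interface}

For $0<\sigma<\pi$ put
\begin{equation}\label{def:f}
 f_\sigma(t)=\frac{1+te^{-i(\sigma-a)}}{1+te^{-i(\sigma+a)}},\qquad
 R_j^\sigma(t)=\prod_{i=1}^jf_\sigma(-t\zeta^{2i-j-1}).
\end{equation}
Rational factors of this kind appear in \cite{Bax93}, \cite{ORB}. We have $R_N^\sigma=1$ and $R_{N-1}^\sigma=1/f_\sigma$. The $R_j^\sigma$ solve \eqref{Tsys} with $\rho$ and $\rho_j$ replaced by $0$.

After cancellations, the poles of $R^\sigma_j$ are the points $e^{i\sigma}\zeta^n$ with
\[
 |j-r|<n<\min(j+r,2N-j-r),\qquad n+j+r\ \text{odd}.
\]
Since $1\leq n\leq N-1$, none of them lies in $\bar S$. For $r=0$ all $R_j^\sigma$ equal $1$, and statements about $\sigma$ are to be ignored. We write
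\begin{gather*}
 \Omega_\chi=\{|\arg t|<\pi/N+\chi\}\cup\{|t|<\chi\}\cup\{1/\chi<|t|\leq\infty\},\\
 D_L(b,\phi_p)=\max_j\ \sup_{\bar S}\bigl|R_j-R_j^{\sigma_r(\phi_p)}\bigr|.
\end{gather*}
For fixed $L$, $D_L$ is continuous on the parameter set $\Pi=(0,1)\times(-\pi/2,\pi/2)$.

\begin{proposition}\label{prop}
As $L\to\infty$, $R_j\to R_j^{\sigma_r(\phi_p)}$ uniformly on $\Omega_\chi$ for some $\chi>0$, locally uniformly on $\Pi$.
\end{proposition}

The proof is given first for $r=0$ and then for $r\neq0$. It consists of three lemmas.

\subsection{From the fusion relations to $\Lambda$}

\begin{lemma}\label{lem:Lambda}
Let $r\neq0$. Take a sequence of $(L,b,\phi_p)$ with $L\to\infty$ and $(b,\phi_p)$ converging in $\Pi$. Suppose that $R_j^{(0)}\to1$ and $R_j^{(r)}\to R_j^\sigma$ uniformly on some $\Omega_\chi$, where $0<\sigma<\pi$. Then, at the limiting parameters, $\sigma=\sigma_r(\phi_p)$ and
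\[
 \Lambda^{(r)}(q)/\Lambda^{(0)}(q)\to\exp E_r(\phi_q,\sigma)\qquad(\phi_p<\phi_q<\phi_p+\pi).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a sheet of the curve.} Let $\calD$ be the $\xi$-sphere slit along $I_\pm=\pm[b,1/b]$, with $x$ and $y$ the principal roots in \eqref{curve}. Then $t\in S$ on $\calD$. The upper half of $\calD$, with the principal root $\mu$, contains $q(\phi)$ for $0<\phi<\pi$.

Since $|\arg y_p|<\pi/N$, the denominators in \eqref{weights} with $1\leq j\leq N-1$ do not vanish on $\bar\calD$. Also $\mu x$ has a finite non-zero limit at $\xi=1/b$, and so has $y/\mu$ at $\xi=-1/b$. Thus $\Lambda$ is bounded and holomorphic on $\calD$, apart from the multivaluedness \eqref{mu-shift}.

One passes from the lower to the upper edge of $I_+$ by $x\mapsto x/\omega$, and of $I_-$ by $y\mapsto\omega y$. So the \emph{jump} of $\Lambda$, its upper value divided by its lower value, is $U_\mp/h_\mp$ on $I_\pm$. By \eqref{UP},
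\begin{equation}\label{U:asym}
 U_\mp=w(t)^L\,\frac{1+\omega^r\rho(t\zeta^{\mp1})^LR_{N-2}(t\zeta^{\mp1})}{R_{N-1}(t)}\qquad(\pm\Re\xi>0).
\end{equation}
On the lower edges $t\zeta^{\mp1}\in[0,\infty]$. By Lemma \ref{lem:rho}(2) the numerator tends to $1$ on a neighbourhood of these edges, ends included. At the ends the jump is an $N$th root of unity, because $\mu^r\Lambda$ is a meromorphic function of $(x,y)$.

Let $\Gamma=\{q(\phi):\phi_p\leq\phi\leq\phi_p+\pi\}$. The part of $\Gamma$ outside the upper half of $\calD$ is the image, under one of the same two substitutions, of points of the lower half. At these points $t\zeta^{\mp1}$ lies on the arc from $1$ to $t_*$. By Lemma \ref{lem:rho}(3) the numerator in \eqref{U:asym} tends to $1$ near them as well.

\emph{Step 2: $\Lambda^{(0)}$ has no zeros.} The jump of $\Lambda^{(0)}$ is $J^L(1+o(1))$, where $J$ is $w(t)$ divided by the expression raised to the power $L$ in $h_\mp$. The function $J$ equals $1$ at the ends of the slits. It is non-zero and jointly continuous in $\xi$ and $\phi_p$; at $\phi_p=0$, $\xi=\pm1$ a zero and a pole cancel.

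For $\phi_p=0$, on the lower edge of $I_+$, write $x=\zeta X$ and $t=\zeta t'$ with $X,t'\geq0$. Then
\[
 J=\frac{1-X}{1-t'}\cdot\frac{w(\zeta t')}{1-\zeta X}.
\]
The first factor is positive, and both $w(\zeta t')$ and $1-\zeta X$ have arguments in $(-\pi,0]$. So $J$ has winding number zero on $I_+$. The slit $I_-$ gives the complex conjugate expression. By continuity both winding numbers vanish for all $|\phi_p|<\pi/2$.

Hence, for large $L$, the jump of $\Lambda^{(0)}$ has a H\"older continuous logarithm vanishing at the four ends. Divide $\Lambda^{(0)}$ by the exponential of the Cauchy integral of this logarithm. The quotient is bounded and entire, hence constant. So $\Lambda^{(0)}$ has no zeros on $\bar\calD$, and by \eqref{U:asym} none in a fixed neighbourhood of $\Gamma$.

\emph{Step 3: the comparison function.} For $-b\leq u\leq b$ let $t(u)\in[0,\eta]$ be given by $\xi(t(u))=|u|$. For $\Im\xi>0$ and principal $\mu$ put
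\[
 g=\exp\Bigl(I(\xi)+\overline{I(1/\bar\xi)}\Bigr),\qquad
 I(\xi)=\frac1{2\pi i}\int_{-b}^b\frac{\log f_\sigma(t(u))}{\xi-u}\,du ,
\]
where $\log f_\sigma(0)=0$. Both $g$ and $1/g$ are bounded. The exponent is odd in $\xi$ and holomorphic across the open slits. Integration by parts in \eqref{def:E} shows that it equals $E_r(\phi,\sigma)$ at $\xi=e^{i\phi}$.

We have $\overline{f_\sigma(1/t)}=\omega^{-r}f_\sigma(t)$ for $t>0$. So the Plemelj formula gives
\[
 g(\xi+i0)\,g(-\xi+i0)=\begin{cases}1/f_\sigma(t),&|\xi|<b,\\ 1,&b<|\xi|<1/b,\\ \omega^r/f_\sigma(t),&|\xi|>1/b.\end{cases}
\]
Extend $g$ to other values of $\mu$ by the rule \eqref{mu-shift}, and to the lower half of $\calD$ by
\[
 g(x,y,\mu)\,g(y,x,1/\mu)=1/f_\sigma(t).
\]
The first and third cases show that $g$ is holomorphic on $\calD$; in the third, the principal root $\mu$ jumps by a factor $\omega$. The second case shows that the jump of $g$ on $I_\pm$ is $f_\sigma(t)$, with $t$ taken on the lower edge. The continuation of $g$ along $\Gamma$ is $\exp E_r(\phi,\sigma)$.

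Finally, $g$ has at most one zero in $\calD$. It is simple, it comes from the pole of $f_\sigma$, and it lies at a point $\xi_0$ with $|\xi_0|=1$. If it falls on a slit, we bend that slit slightly.

\emph{Step 4: the quotient.} Let $G=\Lambda^{(r)}/\Lambda^{(0)}$. The quotient $G/g$ is single valued on $\calD$, with at most a simple pole at $\xi_0$. By \eqref{U:asym} and $R_{N-1}^{(r)}\to1/f_\sigma$, its jumps tend to $1$. They are holomorphic in $t$ and, being roots of unity there, equal $1$ at the ends. So their logarithms tend to $0$ in a H\"older norm. Dividing by the exponential of the Cauchy integral as before, we get
\[
 G=g\,m_L(\xi)\,(1+o(1)),
\]
where $m_L$ is rational with at most a simple pole at $\xi_0$. By \eqref{U:asym} this also holds near $\Gamma$, away from any point over $\xi_0$.

Choose constants $c_L$ so that $m_L/c_L\to m\not\equiv0$ along a subsequence. Since $G$ is holomorphic near $\Gamma$, the maximum principle gives $G/c_L\to gm$ near all of $\Gamma$. Now use \eqref{endpoints}. The function $m$ has degree at most one, so it cannot vanish at both $\xi_p$ and $-\xi_p$. As $G(p)=G(\tilde p)=1$, it vanishes at neither, and we may take $c_L=1$.

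Suppose that $m$ is not constant, with zero $\xi_1$. Both $\log G$ and $\log g$ have opposite derivatives at $p$ and $\tilde p$. The same is then true of $\log m$, that is,
\[
 (\xi_p^2-\xi_1^2)^{-1}=(\xi_p^2-\xi_0^2)^{-1}.
\]
Thus $\xi_1=-\xi_0$, and
\[
 \frac{g(\tilde p)}{g(p)}=\frac{m(\xi_p)}{m(-\xi_p)}=\Bigl(\frac{\xi_p+\xi_0}{\xi_p-\xi_0}\Bigr)^2\leq0 .
\]
This contradicts $g>0$ on $\Gamma$. So $m$ is constant and $g(p)=g(\tilde p)$. Since $g(p)g(\tilde p)=1$, we get $g(p)=1$ and $m=1$. This means $E_r(\phi_p,\sigma)=0$, and Lemma \ref{lem:E}(2) completes the proof.
\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{lem:rigid}
If $r\neq0$, assume Proposition \ref{prop} for $r=0$. Every point of $\Pi$ has a compact connected neighbourhood $V$ and a number $\delta>0$ with the following property. Along any sequence with $L\to\infty$, $(b,\phi_p)\in V$ and $D_L\leq\delta$, the differences $R_j-R_j^{\sigma_r(\phi_p)}$ tend to $0$ uniformly on a fixed $\Omega_\chi$.
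\end{lemma}

\begin{proof}
Let $\sigma_*$ be the value of $\sigma_r$ at the given point. We shall shrink $V$ and $\delta$ finitely many times. Choose $\chi$ smaller than $\sigma_*$, $\pi-\sigma_*$, $\pi/N$ and $1/2$, and such that:
\begin{itemize}
\item $|\rho|$ and $|\rho_j|$ are bounded by a constant less than $1$ when $|\arg t|\leq\chi$, $|t|\leq\chi$ or $|t|\geq1/\chi$;
\item $[-\chi,\chi]\setminus\{0\}$ contains no point of $\sigma_*+\frac\pi N\Integer$.
\end{itemize}
The first condition can be met by Lemma \ref{lem:rho}(2).

\emph{Step 1: bounds.} On the parts $|t|\leq\chi$ and $|t|\geq1/\chi$ of $\bar S$, the $|R_j|$ are bounded above and below. Solving \eqref{Tsys} for $R_j(t\zeta^{\pm1})$ widens the angular range of these bounds by $\pi/N$. After $N$ steps they hold on the two full discs.

The $|R_j|$ are also bounded below on the rays $\arg t=\pm(\pi/N-\chi)$. So \eqref{Tsys} bounds them above on the rays $\arg t=\pm(\pi/N+\chi)$. By the maximum principle the $R_j$ are bounded on $\Omega_\chi$, uniformly for large $L$ and small $\delta$.

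Pass to a subsequence along which the parameters converge and $R_j\to R_j^\infty$ locally uniformly on $\Omega_\chi$. By Vitali's theorem, for small $V$ and $\delta$, the $R_j$ are as close as we wish to $R_j^{\sigma_*}$ on the tilted sector $S'=e^{i\chi/2}\bar S$.

\emph{Step 2: zeros.} This step is needed only for $r\neq0$. The zero and the pole of $f_{\sigma_*}$ lie in the orbit $-e^{i(\sigma_*-a)}\omega^\Integer$. For each $j$ there is exactly one point $z_j^*\in S'$ at which the $j$ arguments of $f_{\sigma_*}$ in \eqref{def:f} belong to this orbit. It is an interior point, and $z_{j+1}^*=z_j^*\zeta^{\pm1}$ with alternating signs.

As $j$ grows, the set of these arguments gains one point at a time, at alternate ends. This orders the orbit as $-e^{i\beta_1},\dots,-e^{i\beta_N}$. Define $j_1$ and $j_2$ by
\[
 \beta_{j_1}\equiv\sigma_*-a,\qquad \beta_{j_2+1}\equiv\sigma_*+a\pmod{2\pi}.
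\]
Since $R_j^{\sigma_*}$ has no poles in $S'$, we have $j_1\leq j_2$. It has a simple zero at $z_j^*$ if $j_1\leq j\leq j_2$, and no other zero in $S'$. By Rouch\'e's theorem $R_j$ has a single zero $z_j$ near $z_j^*$ for these $j$, and no other zero in $S'$. By the symmetry of the zeros, $|z_j|=1$.

For $j_1\leq j<j_2$ let $u_j=z_j\zeta^{\pm1}$ be the point near $z_{j+1}^*$. Put $\ell_j=|u_j-z_{j+1}|$ and $\ell_{j_1-1}=1$. The left side of the $j$th equation in \eqref{Tsys} vanishes at $u_j$. Therefore
\begin{equation}\label{lock}
 \log\ell_{j-1}+\log\ell_j=L\log|\rho_j(u_j)|+O(1).
\end{equation}
The angles $\arg z_{j+1}^*\pm\pi j/N$ are $\beta_j$ and $\beta_{j+1}$, in alternating order. By Lemmas \ref{lem:rho}(1) and \ref{lem:E}(1), at the given point of $\Pi$,
\[
 \log|\rho_j(z^*_{j+1})|=\pm2\bigl(F(\beta_{j+1})-F(\beta_j)\bigr)
\]
with alternating signs. So the alternating sum of \eqref{lock} telescopes:
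\[
 \frac1L\log\ell_j=\pm2\bigl(F(\beta_{j+1})-F(\beta_{j_1})\bigr)+\text{error}+O(1/L).
\]
The error is as small as we wish when $V$ and $\delta$ are small.

Now $F(\beta_{j_1})=F(\beta_{j_2+1})$ by the definition of $\sigma_*$, and $F$ takes no value three times. Hence $F(\beta_{j+1})\neq F(\beta_{j_1})$ for $j_1\leq j<j_2$. So $|\log\ell_j|\to\infty$, and since $\ell_j$ is bounded, $\ell_j\to0$. Consequently there is a real $\sigma$ near $\sigma_*$ such that, for every $j$, $R_j^\infty$ and $R_j^\sigma$ have the same zeros in $S'$.

\emph{Step 3: the limit.} The quotients $R_j^\infty/R_j^\sigma$ are holomorphic on $S'$. They are close to $1$ on its boundary, and therefore everywhere. By \eqref{Tsys} their principal logarithms $l_j$ satisfy
\[
 l_j(t\zeta)+l_j(t/\zeta)=l_{j-1}(t)+l_{j+1}(t),\qquad l_0=l_N=0,
\]
on the middle ray of $S'$. Cauchy's formula gives, for $t$ on this ray,
\[
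 l_j(t)=\frac N{2\pi}\int_0^\infty\frac{l_j(tu\zeta)+l_j(tu/\zeta)}{u^{N/2}+u^{-N/2}}\,\frac{du}u .
\]
The kernel has mass $1/2$. So the suprema $m_j$ of $|l_j|$ on the ray satisfy $2m_j\leq m_{j-1}+m_{j+1}$ with $m_0=m_N=0$, and they all vanish.

Thus $R_j^\infty=R_j^\sigma$. For $r\neq0$, Lemma \ref{lem:Lambda} identifies $\sigma$ with $\sigma_r(\phi_p)$ at the limiting parameters. This applies to every convergent subsequence, and the lemma follows on decreasing $\chi$.
\end{proof}

\subsection{Low temperature}

\begin{lemma}\label{lem:start}
For $\phi_p=0$ and $b$ close enough to $1$, $D_L\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
First fix $L$ and let $b\to1$. Take the real rapidity $q$ with $t=e^{-2i\theta}$, for a fixed $\theta\in(0,\pi/2N)$. Then $y\to1$ and $\mu_p,\mu\to0$, while $|\mu_p/\mu|$ has a positive limit $c$. Hence $\Wb_{pq}(n)\to\delta_{n,0}$ and $W_{pq}\to W_0$, where
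\[
 \frac{W_0(n)}{W_0(n-1)}=c\,\frac{\sin(\pi n/N-\pi/2N)}{\sin(\pi n/N-\theta)} .
\]
This ratio increases strictly for $1\leq n\leq N$, and $W_0(0)=W_0(N)=1$. By strict log-convexity, $W_0(m)W_0(n)<W_0(m+n)$ whenever $m,n\not\equiv0\pmod N$.

The limit of $T(q)T(p)^{-1}$ is diagonal, with entries $\prod_jW_0(s_j-s_{j+1})$. So every limit point of the normalised vector $\psi$ is supported on configurations with a single step, of height $r$, or with no step if $r=0$. The limit of $\boldsymbol\tau(t)$ is diagonal too, with entries $\prod_j(1-t\omega^{s_j-s_{j+1}})$. Therefore
\begin{equation}\label{tau:0}
 \tau(t)\to(1-t)^{L-1}(1-\omega^rt)\qquad(b\to1).
\end{equation}

For $|t|\leq2$ we have $|\tau(t)|\leq C^L$, with $C$ independent of $b$ and $L$. Adding the two equations \eqref{UP} gives
\[
 \prod_{i=1}^N\tau(\omega^it)=\alpha(\xi)^L+\alpha(-\xi)^L+O\bigl((C'\mu_p^2)^L\bigr).
\]
Fix small discs $\Delta_i$ of equal radius about the points $\omega^i$. As $b\to1$ we have $w\to1-t$. So on their boundaries $\alpha(\xi(t))\to1-t^N$ and $\alpha(-\xi(t))\to0$. There is thus $b_1<1$ such that, on these boundaries and uniformly for $b_1\leq b<1$,
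\begin{equation}\label{tau:prod}
 \prod_{i=1}^N\tau(\omega^it)=\alpha(\xi(t))^L\bigl(1+O(2^{-L})\bigr).
\end{equation}
For large $L$ no zero of $\tau$ can cross the boundaries. By \eqref{tau:0}, $\tau$ has $L$ zeros in $\Delta_0$ if $r=0$. If $r\neq0$ it has $L-1$ zeros in $\Delta_0$ and one in $\Delta_{-r}$. The latter lies on the unit circle, so it is the zero of $f_{\sigma_L}$ for a real $\sigma_L$ near $\pi-a$. The pole of $f_{\sigma_L}$ lies in $\Delta_0$.

Now fix $b\in[b_1,1)$ and let $L\to\infty$. The function $l=\log(\tau/w^Lf_{\sigma_L})$ is holomorphic outside $\Delta_0$, infinity included. By the formula for $\tau(0)$ we can choose the branch with $l(0)\to0$. By \eqref{tau:prod}, $\sum_il(\omega^it)$ is a constant plus $o(1)$ on $\partial\Delta_0$. The terms with $\omega^i\neq1$ are holomorphic in $\Delta_0$. So Cauchy's formula on $\partial\Delta_0$ gives $l\to0$ outside any larger disc.

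For $t\in\Omega_\chi$ with $\chi$ small, the arguments of $\tau$ in $P_j(t)$ stay outside such a disc. The terms of $R_j$ containing $d$ carry factors $\rho^L$ with $|\rho|<1/2$, if $b_1$ is close enough to $1$. Hence $R_j-R_j^{\sigma_L}\to0$ uniformly on $\Omega_\chi$. This proves the case $r=0$. For $r\neq0$, Lemma \ref{lem:Lambda} shows that every limit point of $\sigma_L$ is $\sigma_r(0)$.
\end{proof}

\subsection{Proof of the theorem}

Let $V$ and $\delta$ be as in Lemma \ref{lem:rigid}. For large $L$ the continuous function $D_L$ does not take the value $\delta$ on $V$. Suppose that $D_L\to0$ at one point of $V$. Then $D_L<\delta$ on all of $V$ for large $L$, and the conclusion of Lemma \ref{lem:rigid} holds uniformly on $V$.

So the set of points of $\Pi$ where $D_L\to0$ is open and closed. It is non-empty by Lemma \ref{lem:start}, and $\Pi$ is connected. This proves Proposition \ref{prop}, first for $r=0$ and then for all $r$. Lemma \ref{lem:Lambda} now gives the formula in Theorem \ref{thm:main}, and Lemma \ref{lem:E}(3) gives its sign. \qed

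\section{Concluding remarks}\label{sec:conclusion}

We have determined the large $L$ limit of $\Lambda^{(r)}/\Lambda^{(0)}$ for every skew $r$ and every $0<k<1$. Some questions remain open.

\begin{itemize}
\item In \eqref{def:tension} the cylinder is much longer than it is wide, so the interface is free to drift sideways. In \cite{Bax94}, \cite{ORB} the interface is held vertical. A whole band of eigenvalues then contributes, and the answer is a saddle point value independent of $p$. The corresponding value of our function is the maximum in Corollary \ref{cor}(2). For $\phi_q=\pi$ it is
\[
 E_r(0,0)=\frac{4\sin a}\pi\int_0^\eta\frac{\artanh\xi(t)}{1+2t\cos a+t^2}\,dt ,
\]
which is the integral of \cite{AP95} up to the unit of length. We have proved that this maximum is the supremum of the cylinder tensions. We have not proved that it is the tension in the other order of limits, which would need control of the rest of the spectrum.

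\item The case $\cos\phi_p=0$ is excluded because then $|\mu_p|=1$, and Lemma \ref{lem:rho}(2) fails. The formula extends continuously to this case, and we expect it to remain true.

\item By Corollary \ref{cor}(1), for small $k$ one has $\epsilon_{r+r'}<\epsilon_r+\epsilon_{r'}$, with indices modulo $N$ and $r,r'\not\equiv0$. So there is no wetting near the critical point, in agreement with \cite{AP95}. We have not proved this inequality for all $k$.

\item The proof relies on the positivity of the weights. It does not apply to the superintegrable chain, where levels are known to cross.
\end{itemize}

\appendix
\section{Proof of Lemma \ref{lem:E}}\label{app}

Put $t=e^{-\theta}$ with $\theta>\theta_0=-\log\eta$, and
\[
 v=\artanh(e^{-i\phi}\xi(t))=A-iB,\qquad m=\frac{1+\xi^2}{1-\xi^2}=\frac{\tanh(N\theta/2)}{k'} .
\]
With $\tilde m=\sqrt{m^2-1}$ we have
\[
 \tanh2A=\frac{\tilde m}m\cos\phi,\qquad \tan2B=\tilde m\sin\phi,\qquad
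 dA=\frac{\cos\phi\,dm}{2\tilde m(1+\tilde m^2\sin^2\phi)} .
\]
Formula \eqref{def:E} can be written as
\begin{equation}\label{E:K}
 \frac\pi4E_r=\int_{\theta_0}^\infty(K_1A-K_2B)\,d\theta=\Re\int_{\xi=0}^{\xi=b}C\,dv,\qquad C=\frac{\log f_\sigma(t)}{2i}.
\end{equation}
Here $K_1$ and $K_2$ are $\cosh\theta\cos\sigma+\cos a$ and $\sinh\theta\sin\sigma$, multiplied by a common positive factor. The second form shows that $E_r=F(\sigma+a)-F(\sigma-a)$ with
\[
 F(\beta)=-\frac2\pi\Im\int\log(1+te^{-i\beta})\,dv .
\]

\subsection*{Part (1)}
Changing the signs of $\phi$ and $\beta$ changes the sign of $F$, so we may take $0\leq\phi<\pi/2$. Put $s=\tanh(\theta/2)\in(s_0,1)$, where $s_0=\tanh(\theta_0/2)$, and $c=\cot(\beta/2)$. Then
\begin{equation}\label{Fprime}
 \pi F'(\beta)=\int\frac{(1-s)(c^2-s)}{s^2+c^2}\,dA-\int\frac{c\,(1-s^2)}{s^2+c^2}\,dB ,
\end{equation}
with $dA>0$ and $dB\geq0$. This is negative at $c=0$ and positive at $c=\infty$. We show that it has one zero on each half-line.

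Let $c>0$. For $c^2\leq s_0$, \eqref{Fprime} is negative. The first integral increases strictly with $c$. In the second, $(1-s^2)\,dB/ds=2\,dB/d\theta$ is non-increasing, because $\tilde m$, and hence $B$, is concave in $\theta$. So the second integral is a positive combination of the functions
\[
 \arctan(s_1/c)-\arctan(s_0/c),\qquad s_0<s_1\leq1 .
\]
Each of these decreases for $c^2\geq s_0$. Thus there is exactly one zero.

Let $c<0$, and put $\hat c=\sqrt{c^2+s_0^2}$ and $\hat s=\sqrt{s^2-s_0^2}$. Then
\[
 \pi\hat cF'=\int\frac{(1-s)\hat c\,c^2}{s^2+c^2}\,dA+\int\frac{|c|}{\hat c}\,\frac{(1-s^2)\hat c^2}{\hat s^2+\hat c^2}\,dB-\int\frac{\hat c\,\varrho\,d\hat s}{\hat s^2+\hat c^2},
\]
where $\varrho=(1-s)\hat s\,dA/ds$. The first term increases strictly with $|c|$, and the second does not decrease. Up to a constant,
\[
 \varrho=\frac{1-s}{1+\tilde m^2\sin^2\phi}\cdot\frac{\cosh(\theta/2)}{\cosh(N\theta/2)}
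 \Bigl(\frac{\cosh\theta-\cosh\theta_0}{\cosh N\theta-\cosh N\theta_0}\Bigr)^{1/2}.
\]
Every factor decreases in $\theta$; the last does so because $\cosh N\theta$ is a convex function of $\cosh\theta$. Extend $\varrho$, as a function of $\hat s$, by zero. The third integral is then $\int_0^\infty\varrho(\hat cu)\,du/(1+u^2)$, which decreases in $\hat c$. So $\hat cF'$ increases strictly with $|c|$, and again there is exactly one zero.

\subsection*{Part (2)}
As the level $h$ rises from $\min F$ to $\max F$, the length of the arc $\{F>h\}$ decreases strictly from $2\pi$ to $0$. So there is exactly one $\sigma$ for which $(\sigma-a,\sigma+a)$ is such an arc. There $E_r=0$ and
\[
 \partial_\sigma E_r=F'(\sigma+a)-F'(\sigma-a)<0 .
\]
The arcs $\{F<h\}$ give one more zero, with $\partial_\sigma E_r>0$, and there are no others. By \eqref{E:K}, $E_r(\phi,0)>0>E_r(\phi,\pi)$. So the first zero lies in $(0,\pi)$.

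\subsection*{Part (3)}
It is enough to prove that $\partial_\phi E_r<0$ at every zero with $|\phi|<\pi/2$ and $0<\sigma<\pi$. Indeed, the implicit function theorem then gives the assertions on $\sigma_r$. Also $E_r(\cdot,\sigma)$ then has only one zero in $[-\pi/2,\pi/2]$, and its sign elsewhere follows from \eqref{E:sym}.

By \eqref{E:sym} we may take $\phi\geq0$. For $\phi=0$ we have $\partial_\phi A=0$ and $\partial_\phi B>0$, and the claim is clear. Let $0<\phi<\pi/2$. Then $B>0$, $\partial_\phi B>0$, and
\[
 -\partial_\phi A=\lambda A,\qquad \lambda=\tan\phi\,\frac{\sinh4A}{4A},
\]
where $\lambda$ increases with $\theta$. At a zero of $E_r$, $K_1$ is positive somewhere. It suffices to find a constant $\lambda_0$ with $-\partial_\phi E_r-\lambda_0E_r>0$.

\emph{The case $\sigma\leq\pi/2$.} Here $K_1$ changes sign at most once, from $-$ to $+$. Let $\lambda_0$ be the value of $\lambda$ at that point, or $0$ if there is no such point. Then
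\[
 \frac\pi4(-\partial_\phi E_r-\lambda_0E_r)=\int\bigl(K_1A(\lambda-\lambda_0)+K_2(\partial_\phi B+\lambda_0B)\bigr)d\theta>0 .
\]

\emph{The case $\sigma>\pi/2$.} Since $K_1$ is positive somewhere, $\sigma+a<\pi$. Hence $\pi/N\leq a<\sigma$. Let $\lambda_0$ be the value of $\lambda$ at $\xi=b$, and put
\[
 \Psi=-\partial_\phi v-\lambda_0v=\tfrac i2\sinh2v-\lambda_0v .
\]
Its real part is $\frac12\cosh2A\sin2B-\lambda_0A$, which vanishes at $\xi=0$ and at $\xi=b$. By \eqref{E:K},
\begin{equation}\label{contour}
 \frac\pi4(-\partial_\phi E_r-\lambda_0E_r)=\Re\int_{\xi=0}^{\xi=b}\Bigl(C-\frac a2\Bigr)d\Psi .
\end{equation}

On the quarter disc $|\xi|\leq1$, $-\pi/2\leq\arg\xi\leq0$ we have $|t|\leq1$ and $0\leq\arg t\leq\pi/N$. The zero and the pole of $f_\sigma$ lie in the lower half-plane. So $C$ and $\Psi$ are holomorphic inside the quarter disc and continuous on its closure. From \eqref{def:f} and $\sigma>\pi/N$ we get $\Im C<0$ there for $t\neq0$, and $\Re C=a/2$ when $|\xi|=1$.

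Move the path in \eqref{contour} to the curve
\[
 \sin2B=\min\Bigl(1,\frac{2\lambda_0A}{\cosh2A}\Bigr),\qquad 0\leq B\leq\frac\pi4,
\]
where $A$ runs from $0$ to its value at $\xi=b$. Along this curve
\[
 \tan(\phi-\arg\xi)=\frac{\sin2B}{\sinh2A}=\min\Bigl(\frac1{\sinh2A},\frac{4\lambda_0A}{\sinh4A}\Bigr).
\]
The right side decreases to $\tan\phi$, so the curve stays in the quarter disc.

Where $B=\pi/4$ we have $|\xi|=1$. There $d\Psi$ is real and $C-a/2$ is imaginary, so this part contributes nothing. On the rest of the curve $\Re\Psi=0$. Since $\Im(d\Psi/dv)=\cosh2A\cos2B>0$, the function $\Im\Psi$ increases with $A$ there. Hence \eqref{contour} equals $\int(-\Im C)\,d\Im\Psi$, which is positive. \qed

\end{document}
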